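\documentclass{article}
\usepackage[left=30truemm, right=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\tc}{\mathrm{tc}}
\newcommand{\tp}{\mathrm{tp}}

\title{Light Independent Sets and Partitioning a Bipartite Graph into Monochromatic Connected Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a 2-edge-colored spanning subgraph of $K_{n,n}$, where $n$ is large.
Fern\'andez, Pavez-Sign\'e and Stein proved that $G$ can be partitioned into at most three monochromatic connected subgraphs if $\delta(G)\geq(\frac{13}{16}+o(1))n$.
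Recently, Bispo et al.\ found the exact minimum degree needed when the three subgraphs may overlap.
We settle the partition problem: the condition $\delta(G)\geq\frac{2n-1}{3}$ is sufficient, and it is best possible.
More generally, we determine the minimum degree threshold for a partition into at most $t$ monochromatic connected subgraphs, exactly if $t\not\equiv 1\pmod 3$ and up to an additive term $O(\log n)$ otherwise.
For covers we determine the threshold exactly for every $t$.
Adapting an invariant of Furuya, Kashima and Ota, we bound the number of parts by the sizes of independent sets with small degree sum.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, apart from two auxiliary multigraphs to which we apply K\"onig's theorem.
We write $|G|$, $\delta(G)$, $\alpha(G)$ and $c(G)$ for the order, the minimum degree, the independence number and the number of components of a graph $G$.
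For $X\subseteq V(G)$, we put $w_G(X)=\sum_{v\in X}d_G(v)$, $N_G(X)=\bigcup_{v\in X}N_G(v)$ and $N_G[X]=N_G(X)\cup X$.
The set $X$ is \textit{dominating} if $N_G[X]=V(G)$.
We let $[k]=\{1,\dots,k\}$, and all logarithms are natural.
Other terminology follows Diestel~\cite{Diestel}.

\subsection{Monochromatic covers and partitions}

Let $G$ be a graph whose edges are colored with colors 1 and 2, and let $G_i$ be the spanning subgraph formed by the edges of color $i$.
A nonempty set $X\subseteq V(G)$ is \textit{monochromatic connected} if $G_1[X]$ or $G_2[X]$ is connected.
A \textit{monochromatic component} is the vertex set of a component of $G_1$ or $G_2$; it may be a single vertex.
Let $\tc(G)$ be the least number of monochromatic connected sets that cover $V(G)$, and let $\tp(G)$ be the least number that partition $V(G)$.
Clearly $\tc(G)\leq\tp(G)$, and the inequality can be strict, since one vertex may be a cut-vertex in both colors.

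Gy\'arf\'as~\cite{Gyarfas} observed that $\tc(G)\leq\alpha(G)$ is a form of K\"onig's theorem.
Fujita, Furuya, Gy\'arf\'as and T\'oth~\cite{FFGT} strengthened this to $\tp(G)\leq\alpha(G)$.
Minimum degree conditions were introduced by Bal and DeBiasio~\cite{BD}.
Confirming one of their conjectures, Gir\~ao, Letzter and Sahasrabudhe~\cite{GLS} proved that $\tp(G)\leq 2$ if $|G|$ is large and $\delta(G)\geq\frac{2|G|-5}{3}$.
They also showed that $\tc(G)\leq t$ if $\delta(G)\geq\frac{2|G|-2t-1}{t+1}$.

\subsection{Bipartite graphs with large minimum degree}

For bipartite graphs the thresholds are different.
Motivated by a conjecture of Gy\'arf\'as and Lehel, Fern\'andez, Pavez-Sign\'e and Stein proved the following.

\begin{theorem}[\cite{FPS}]\label{fps}
For every $\eta>0$ and all sufficiently large $n$, every 2-edge-colored spanning subgraph $G$ of $K_{n,n}$ with $\delta(G)\geq(\frac{13}{16}+\eta)n$ satisfies $\tp(G)\leq 3$.
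\end{theorem}

For covers, the right bound was found recently by Bispo, Kontogeorgiou, Lage, Mota and Skarmeta.

\begin{theorem}[\cite{Bispo}]\label{bispo}
Every 2-edge-colored spanning subgraph $G$ of $K_{n,n}$ with $\delta(G)\geq\lfloor\frac{2n+1}{3}\rfloor$ satisfies $\tc(G)\leq 3$, and the degree condition is sharp.
\end{theorem}

These theorems place the threshold for a partition into three parts between about $\frac{2}{3}n$ and $\frac{13}{16}n$.
To our knowledge, nothing more precise is known.
Thus they leave the following problem open, already for $t=3$.

\begin{problem}\label{prob}
Determine the minimum degree that forces $\tp(G)\leq t$ for every 2-edge-colored spanning subgraph $G$ of $K_{n,n}$.
\end{problem}

\subsection{Light sets in a partite set}

The invariant in our bounds is adapted from a paper of Furuya, Kashima and Ota~\cite{FKO} on uncolored graphs.
They call an independent set $I$ of $G$ \textit{light} if $w_G(I)\leq|G|-1$, and denote the largest size of such a set by $\alpha^*(G)$.
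Under a degree sum hypothesis, and apart from listed exceptions, they partition $G$ into at most $\alpha^*(G)$ 2-connected subgraphs.
To count the parts, they choose one vertex for each part so that the neighborhoods of the chosen vertices are confined to different blocks.
The chosen vertices then form a light set.

We use a version of this invariant with a variable bound on the degree sum.
Let $G$ be a bipartite graph, let $X$ be one of its partite sets, and let $b\geq 0$.
We define
\[
\alpha^*_X(b)=\max\{|I|\mid I\subseteq X,\ w_G(I)\leq b\}.
\]
Since $w_G(I)\geq|I|\,\delta(G)$, it is related to the minimum degree as follows.

\begin{proposition}\label{relation}
If $\delta(G)\geq 1$, then $\alpha^*_X(b)\leq\lfloor b/\delta(G)\rfloor$.
\end{proposition}

Let $A$ and $B$ be the partite sets.
Suppose that $I$ is a set of vertices, no two of which lie in a common monochromatic component.
Every vertex has at most two neighbors in $I$, which is the count used for covers in~\cite{GLS}.
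It gives $|I|\leq\alpha^*_A(2|B|)+\alpha^*_B(2|A|)$.
We show that one of the two factors 2 can be removed, by exchanging some vertices of $I\cap B$ for new vertices of $A$.
The remaining vertices of $I\cap B$ then have pairwise disjoint neighborhoods, so they form a light set in the sense of~\cite{FKO}.

\subsection{Main results}

Our first result needs no assumption on the minimum degree or on the sizes of the partite sets.

\begin{theorem}\label{light}
Let $G$ be a 2-edge-colored bipartite graph with partite sets $A$ and $B$, where $|G|\geq 3$.
\begin{enumerate}
\item[(i)] We have $\tc(G)\leq\alpha^*_A(2|B|)+\alpha^*_B(|A|)$.
\item[(ii)] Let $t$ be a positive integer and $z=432t^6\log|G|$.
If $\alpha^*_A(2|B|+z)+\alpha^*_B(|A|+z)\leq t$, then $\tp(G)\leq t$.
\end{enumerate}
\end{theorem}

For positive integers $t$ and $n$, we put $k=\lceil t/3\rceil$ and
\[
h_t(n)=
\begin{cases}
\dfrac{n-k+1}{k} & \text{if } t=3k-2,\\[3mm]
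\dfrac{n-\lceil 3k/2\rceil}{k} & \text{if } t=3k-1,\\[3mm]
\dfrac{2(n-k)}{2k+1} & \text{if } t=3k.
\end{cases}
\]
The next theorem is our answer to Problem~\ref{prob}.

\begin{theorem}\label{main}
For every positive integer $t$ there is $n_0$ with the following property.
Let $n\geq n_0$, and let $G$ be a 2-edge-colored spanning subgraph of $K_{n,n}$ with $\delta(G)>h_t(n)$.
\begin{enumerate}
\item[(i)] We have $\tc(G)\leq t$.
\item[(ii)] If $t\not\equiv 1\pmod 3$, then $\tp(G)\leq t$.
\item[(iii)] If $t=3k-2$ and $\delta(G)>\frac{1}{k}(n+432t^6\log 2n)$, then $\tp(G)\leq t$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{remsharp}
For every $t$ and every sufficiently large $n$, there is a 2-edge-colored spanning subgraph $G$ of $K_{n,n}$ with $\delta(G)\geq\lfloor h_t(n)\rfloor$ and $\tc(G)>t$; see Section~\ref{sharp}.
So (i) and (ii) are best possible, and (iii) is best possible up to the logarithmic term.
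We do not know whether that term is needed in (iii), or whether (ii) holds for small $n$.
\end{remark}

Since $h_3(n)=\frac{2n-2}{3}$, the case $t=3$ gives the optimal form of Theorem~\ref{fps}.
For large $n$ it also strengthens Theorem~\ref{bispo}.

\begin{corollary}\label{three}
If $n$ is sufficiently large, then every 2-edge-colored spanning subgraph $G$ of $K_{n,n}$ with $\delta(G)\geq\lfloor\frac{2n+1}{3}\rfloor$ satisfies $\tp(G)\leq 3$.
The degree condition is best possible.
\end{corollary}

We can also read the results as a formula for the number of parts.

\begin{corollary}\label{formula}
Let $0<\gamma<1$, where $2/\gamma$ is not an integer, and let $n$ be sufficiently large.
The maximum of $\tp(G)$ over all 2-edge-colored spanning subgraphs $G$ of $K_{n,n}$ with $\delta(G)\geq\gamma n$ is $\lfloor 2/\gamma\rfloor+\lfloor 1/\gamma\rfloor$.
\end{corollary}

\begin{proof}
Put $m=\lfloor 2/\gamma\rfloor+\lfloor 1/\gamma\rfloor$.
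Proposition~\ref{relation} and Theorem~\ref{light}(ii) give $\tp(G)\leq m$ for large $n$.
Moreover, $h_{m-1}(n)/n$ tends to $2/\lfloor 2/\gamma\rfloor>\gamma$, so the bound is attained by Remark~\ref{remsharp}.
\end{proof}

We prove Theorems~\ref{light} and~\ref{main} in Section~\ref{proofs}.
Section~\ref{sharp} contains the extremal examples.

\section{Proofs of Theorems \ref{light} and \ref{main}}\label{proofs}

\subsection{Basic lemmas}

A \textit{bicolored graph} is a graph $H$ with two spanning subgraphs $H_1$ and $H_2$ such that $E(H)=E(H_1)\cup E(H_2)$.
Thus an edge may carry both colors.
The terms defined for 2-edge-colored graphs extend in the obvious way.
The three lemmas in this subsection are standard; for the first see~\cite{Gyarfas,FFGT}, and for the second see~\cite{DM}.

\begin{lemma}\label{konig}
Every bicolored graph $H$ has vertex sets $C_1,C_2,M$ and integers $p_1,p_2\geq 0$ with the following properties, where $U_i=V(H)\setminus C_i$.
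\begin{enumerate}
\item[(a)] The set $C_i$ is a union of $p_i$ components of $H_i$, and $C_1\cup C_2=V(H)$.
\item[(b)] We have $|M|=p_1+p_2$, and no monochromatic component contains two vertices of $M$.
\item[(c)] No monochromatic component meets both $U_1$ and $U_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form a bipartite multigraph whose partite sets are the components of $H_1$ and the components of $H_2$, and in which each vertex of $H$ is an edge joining the two components containing it.
By K\"onig's theorem, it has a vertex cover and a matching of the same size.
These give (a) and (b).
A component of $H_i$ that meets $U_{3-i}\subseteq C_i$ lies in $C_i$, and so it misses $U_i$.
This gives (c).
\end{proof}

\begin{lemma}\label{connect}
Let $D$ be a dominating set of a graph $H$, and let $C$ be a union of $p$ components of $H$.
Then there is $F\subseteq C$ with $|F|\leq 3|D|$, $N_H[F]=C$ and $c(H[F])=p$.
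\end{lemma}

\begin{proof}
Start with $F=D\cap C$.
If $c(H[F])>p$, take a shortest path $v_0v_1\cdots v_l$ of $H$ joining two different components of $H[F]$.
Then $l\leq 3$, for otherwise a neighbor of $v_2$ in $F$ would give a shorter such path.
Adding the inner vertices to $F$ decreases $c(H[F])$.
We repeat this at most $|D|$ times.
\end{proof}

\begin{lemma}\label{greedy}
Let $Y$ be a nonempty finite set, let $\mathcal{A}$ be a family of subsets of $Y$, and let $\varepsilon>0$.
Suppose that for every nonempty $W\subseteq Y$, some member of $\mathcal{A}$ contains at least $\varepsilon|W|$ elements of $W$.
Then $Y$ is covered by at most $\varepsilon^{-1}\log|Y|+1$ members of $\mathcal{A}$.
\end{lemma}

\begin{proof}
Choose members greedily. After $j$ choices, at most $e^{-\varepsilon j}|Y|$ elements are uncovered.
\end{proof}

\subsection{From remote sets to light sets}

A vertex set $I$ of a 2-edge-colored graph is \textit{remote} if no two of its vertices are joined by a monochromatic path of length at most 4.
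A remote set is independent, and every vertex has at most one neighbor in it in each color.
The following lemma is the exchange mentioned in the introduction.

\begin{lemma}\label{exchange}
Let $G$ be a 2-edge-colored bipartite graph with partite sets $A$ and $B$, and let $I$ be a remote set of $G$.
Then there are $P\subseteq A$ and $Q\subseteq B$ with $|P|+|Q|=|I|$ such that
\begin{enumerate}
\item[(a)] for each $i\in[2]$, the sets $N_{G_i}(v)$ with $v\in P$ are pairwise disjoint,
\item[(b)] $w_G(P)\leq 2(|B|-|Q|)$, and
\item[(c)] $w_G(Q)\leq|A|-|I\cap A|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $I_A=I\cap A$ and $I_B=I\cap B$.
Let $A_0$ be the set of vertices of $A$ that have neighbors in $I_B$ in both colors, and note that $A_0\cap I=\emptyset$.
For $x\in A_0$, let $\rho_i(x)$ be its unique neighbor in $I_B$ in color $i$.
Consider the bipartite multigraph on $I_B\times[2]$ in which each $x\in A_0$ is an edge joining $(\rho_1(x),1)$ and $(\rho_2(x),2)$.
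By K\"onig's theorem, there is a set $R\subseteq A_0$ on which both $\rho_1$ and $\rho_2$ are injective, and there is a vertex cover $\Gamma$ with $|\Gamma|=|R|$.
Choose $Q\subseteq I_B$ with $|Q|=|I_B|-|R|$ and $(Q\times[2])\cap\Gamma=\emptyset$, and put $P=I_A\cup R$.
Then $|P|+|Q|=|I|$.

Extend $\rho_i$ by setting $\rho_i(v)=v$ for $v\in I_A$.
Then $\rho_i$ maps $P$ injectively into $I$, and each $v\in P$ is at distance at most 1 from $\rho_i(v)$ in $G_i$.
If distinct $v,v'\in P$ had a common neighbor in $G_i$, then $\rho_i(v)$ and $\rho_i(v')$ would be at distance at most 4 in $G_i$.
This proves (a).

By (a), every vertex of $B\setminus I_B$ has at most two neighbors in $P$.
There are exactly $2|R|$ edges between $P$ and $I_B$.
Hence $w_G(P)\leq 2(|B|-|I_B|)+2|R|=2(|B|-|Q|)$, which is (b).

Finally, a common neighbor $x$ of two vertices of $Q$ is joined to them in different colors.
Then $x\in A_0$, and the edge $x$ of the multigraph is not covered by $\Gamma$, which is impossible.
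So the vertices of $Q$ have pairwise disjoint neighborhoods.
These neighborhoods avoid $I_A$, and (c) follows.
\end{proof}

\subsection{From covers to partitions}

We next strengthen the inequality $\tp(H)\leq\alpha(H)$ of Fujita et al.~\cite{FFGT}, by showing that the parts can be held together by very few vertices.
Case 1 below is their induction step.
Small monochromatic dominating sets in complete graphs were studied by Erd\H{o}s, Faudree, Gy\'arf\'as and Schelp~\cite{EFGS}.

\begin{lemma}\label{skeleton}
Let $t\geq 1$ and $\nu\geq 3$ be integers, and let $H$ be a bicolored graph with $|H|\leq\nu$ and $\alpha(H)\leq t$.
Then there are disjoint sets $T_1,T_2\subseteq V(H)$ such that
\begin{enumerate}
\item[(a)] $N_{H_1}[T_1]\cup N_{H_2}[T_2]=V(H)$,
\item[(b)] $c(H_1[T_1])+c(H_2[T_2])\leq\alpha(H)$, and
\item[(c)] $|T_1|+|T_2|\leq 12\alpha(H)t^2\log\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
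We use induction on $|H|$, the case $|H|=0$ being trivial.
Put $a=\alpha(H)$ and $L=12t^2\log\nu$.
It is enough to find $i\in[2]$ and a nonempty set $T\subseteq V(H)$ with
\begin{equation}\label{step}
|T|\leq L\quad\text{and}\quad\alpha(H-N_{H_i}[T])\leq a-c(H_i[T]).
\end{equation}
Indeed, we then apply the induction hypothesis to $H-N_{H_i}[T]$ and add $T$ to the resulting set $T_i$.

\medskip\noindent
\textbf{Case 1:} For every $i\in[2]$ and every nonempty $W\subseteq V(H)$, some vertex $v$ satisfies $|N_{H_i}[v]\cap W|\geq|W|/(3t^2)$.

By Lemma~\ref{greedy}, each $H_i$ has a dominating set of size at most $3t^2\log\nu+1\leq L/3$.
Take $C_i$, $U_i$ and $p_i$ as in Lemma~\ref{konig}.
By part (b) of that lemma, $p_1+p_2\leq a$.
We claim that there is $i\in[2]$ with $p_i\geq 1$ and $\alpha(H[U_i])\leq a-p_i$.
If $p_j=0$ for some $j$, then $U_{3-j}=\emptyset$ and we take $i=3-j$.
If $p_1,p_2\geq 1$ and the claim fails, then Lemma~\ref{konig}(c) gives
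\[
a\geq\alpha(H[U_1])+\alpha(H[U_2])\geq(a-p_1+1)+(a-p_2+1)\geq a+2,
\]
a contradiction.
For this $i$, Lemma~\ref{connect} gives a set $T$ with $|T|\leq L$, $N_{H_i}[T]=C_i$ and $c(H_i[T])=p_i$.
It satisfies (\ref{step}).

\medskip\noindent
\textbf{Case 2:} Case 1 does not occur.

By symmetry, we may assume that there is a nonempty set $W$ with $|N_{H_1}[v]\cap W|<|W|/(3t^2)$ for every vertex $v$.
Let $\mathcal{J}$ be the family of maximum independent sets of $H$, so that $|\mathcal{J}|\leq\nu^t$.
Every $J\in\mathcal{J}$ is a dominating set of $H$, and hence
\begin{equation}\label{almost}
|W\setminus N_{H_2}[J]|\leq|N_{H_1}[J]\cap W|<\frac{|W|}{3t}.
\end{equation}
Fix one member of $\mathcal{J}$.
By (\ref{almost}), it contains a vertex $x$ such that $W'=N_{H_2}[x]\cap W$ has at least $2|W|/(3t)$ elements.
By (\ref{almost}) again, for every $J\in\mathcal{J}$, at least half of the vertices of $W'$ lie in $N_{H_2}[J]$.
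By averaging, for every nonempty subfamily of $\mathcal{J}$ there is $y\in W'$ such that $N_{H_2}[y]$ meets at least half of its members.
Lemma~\ref{greedy} now gives $T'\subseteq W'$ with $|T'|\leq 2t\log\nu+1$ such that $N_{H_2}[T']$ meets every member of $\mathcal{J}$.
Put $T=T'\cup\{x\}$.
Then $H_2[T]$ is connected and $|T|\leq L$, so (\ref{step}) holds with $i=2$.
\end{proof}

The small size of $T_1\cup T_2$ lets us apply Lemma~\ref{skeleton} to a graph in which edges stand for many short paths.
We then realize these edges by coloring the other vertices at random, a device used for related problems in~\cite{BD,GLS}.

\begin{lemma}\label{robust}
Let $t\geq 1$, $\nu\geq 3$ and $0\leq r\leq t$ be integers.
Let $G$ be a 2-edge-colored graph with $|G|\leq\nu$, and let $U\subseteq V(G)$.
Then at least one of the following holds.
\begin{enumerate}
\item[(a)] The set $U$ is covered by at most $r$ pairwise disjoint monochromatic connected sets of $G$.
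\item[(b)] There are $S\subseteq V(G)$ with $|S|\leq 216t^5\log\nu$ and $I\subseteq U\setminus S$ with $|I|=r+1$ such that $I$ is remote in $G-S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K=36t^3\log\nu$, and call a path \textit{short} if its length is at most 4.
Define a bicolored graph $H$ on $U$ as follows.
For distinct $u,v\in U$, let $uv\in E(H_i)$ if $uv\in E(G_i)$, or if $G_i$ contains at least $K$ internally disjoint short paths between $u$ and $v$.

Suppose first that $H$ has an independent set $I$ of size $r+1$.
For each pair of vertices of $I$ and each $i\in[2]$, take a maximal family of internally disjoint short paths of $G_i$ that join the pair and have no inner vertex in $I$.
Each family has fewer than $K$ members.
Let $S$ be the set of all inner vertices of these paths.
Then
\[
|S|\leq 2\binom{r+1}{2}\cdot 3K\leq 6t^2K=216t^5\log\nu.
\]
If $I$ were not remote in $G-S$, then a shortest monochromatic path of $G-S$ joining two vertices of $I$ would be short and would have no inner vertex in $I$.
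It would not be a single edge, since $I$ is independent in $G$.
So it could be added to one of the families, a contradiction.
Thus (b) holds.

Suppose next that $\alpha(H)\leq r$.
Take $T_1$ and $T_2$ as in Lemma~\ref{skeleton}, so that $|T_1\cup T_2|\leq 12t^3\log\nu$.
Partition $V(G)$ into $Y_1\supseteq T_1$ and $Y_2\supseteq T_2$ by placing the other vertices independently and uniformly at random.
Let $uv\in E(H_i)\setminus E(G_i)$.
Among the internally disjoint short paths of $G_i$ between $u$ and $v$, at least $24\log\nu$ have no inner vertex in $T_1\cup T_2$.
Independently, each of these has all its inner vertices in $Y_i$ with probability at least $1/8$.
Hence the probability that none of them does is at most $e^{-3\log\nu}=\nu^{-3}$.
There are at most $\nu^2$ choices of $uv$ and $i$.
So we can fix $Y_1$ and $Y_2$ such that the ends of every edge of $H_i$ are joined by a path of $G_i$ whose inner vertices, if any, lie in $Y_i$.

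Let $Z_i$ be the union of the components of $G_i[Y_i]$ that meet $T_i$.
Two vertices of $T_i$ that are adjacent in $H_i$ lie in the same component of $G_i[Z_i]$.
Therefore
\[
c(G_1[Z_1])+c(G_2[Z_2])\leq c(H_1[T_1])+c(H_2[T_2])\leq r.
\]
Let $v\in U\setminus(Z_1\cup Z_2)$.
By Lemma~\ref{skeleton}(a), there is $i\in[2]$ such that $v$ is adjacent in $H_i$ to a vertex of $T_i$.
By the choice of $Y_i$, the vertex $v$ has a neighbor in $Z_i$ in the graph $G_i$.
Adding every such $v$ to one corresponding set $Z_i$ creates no new component, and so (a) holds.
\end{proof}

\subsection{Proof of Theorem \ref{light}}

Take $M$, $p_1$ and $p_2$ as in Lemma~\ref{konig}.
Then $M$ is remote and $\tc(G)\leq p_1+p_2=|M|$.
Lemma~\ref{exchange}, applied to $M$, gives (i).

For (ii), suppose that $\tp(G)>t$.
By Lemma~\ref{robust} with $U=V(G)$, $r=t$ and $\nu=|G|$, there is a set $S$ with $|S|\leq 216t^5\log|G|$ such that $G-S$ has a remote set of size $t+1$.
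Apply Lemma~\ref{exchange} in $G-S$ to obtain $P\subseteq A$ and $Q\subseteq B$ with $|P|+|Q|=t+1$.
Since $(t+1)|S|\leq z$, we have $w_G(P)\leq 2|B|+z$ and $w_G(Q)\leq|A|+z$.
This contradicts the hypothesis of (ii).
\qed

\subsection{Proof of Theorem \ref{main}}

Statement (iii) follows from Proposition~\ref{relation} and Theorem~\ref{light}(ii), because its hypothesis gives $\alpha^*_A(2n+z)\leq 2k-1$ and $\alpha^*_B(n+z)\leq k-1$.
We prove (i) and (ii).
Let $A$ and $B$ be the partite sets, and put $\delta=\delta(G)$ and $k=\lceil t/3\rceil$.
Throughout, $n$ is sufficiently large in terms of $t$, and constants implied by $O(\cdot)$ depend only on $t$.
In particular, $\delta\geq k+3$.

\begin{claim}\label{exact}
Every remote set of $G$ has at most $t$ vertices.
\end{claim}

\begin{proof}
Suppose that $I$ is a remote set of size $t+1$.
By symmetry, we may assume that $a:=|I\cap A|\geq\frac{t+1}{2}$, and so $a\geq k$.
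Take $P$ and $Q$ as in Lemma~\ref{exchange}, and put $q=|Q|$.
Parts (c) and (b) of that lemma give
\begin{align}
n&\geq q\delta+a,\label{first}\\
n&\geq\frac{(t+1-q)\delta}{2}+q.\label{second}
\end{align}
The right side of (\ref{first}) increases with $q$, and the right side of (\ref{second}) decreases with $q$.

If $t=3k-2$, we use (\ref{first}) when $q\geq k$ and (\ref{second}) when $q\leq k-1$.
Both give $n\geq k\delta+k-1$.

If $t=3k-1$ and $q\geq k$, then (\ref{first}) gives $n\geq k\delta+\lceil 3k/2\rceil$.
If $t=3k-1$ and $q\leq k-1$, then (\ref{second}) gives $n\geq k\delta+\frac{\delta}{2}+k-1\geq k\delta+\lceil 3k/2\rceil$.

If $t=3k$, we use (\ref{first}) when $q\geq k+1$ and (\ref{second}) when $q\leq k$.
Both give $n\geq(k+\frac12)\delta+k$.

In every case $\delta\leq h_t(n)$, a contradiction.
\end{proof}

Take $C_i$, $U_i$, $p_i$ and $M$ as in Lemma~\ref{konig} for $G$.
Since $M$ is remote, Claim~\ref{exact} yields
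\begin{equation}\label{cover}
p_1+p_2\leq t.
\end{equation}
This proves (i).

From now on, let $t\in\{3k-1,3k\}$, and suppose for a contradiction that $\tp(G)>t$.
Put $l=t+1-k\in\{2k,2k+1\}$.
By the definition of $h_t(n)$, we have $\delta\geq\frac{2n}{l}-2$.

\begin{claim}\label{near}
Let $S\subseteq V(G)$ with $|S|\leq\sqrt{n}$, and let $I$ be a remote set of $G-S$.
Then $|I|\leq t+1$.
If $|I|=t+1$, then each of $G_1$ and $G_2$ has a dominating set of size at most $2l(|S|+3)$.
\end{claim}

\begin{proof}
Put $G'=G-S$.
Then $\delta(G')\geq\frac{2n}{l}-2-|S|>\frac{2n}{l+1}$.
Apply Lemma~\ref{exchange} in $G'$.
Since $w_{G'}(P)\leq 2n$ and $w_{G'}(Q)\leq n$, we have $|P|<l+1$ and $|Q|<\frac{l+1}{2}\leq k+1$.
Hence $|I|\leq l+k=t+1$.

Suppose that $|I|=t+1$, so that $|P|=l$.
By Lemma~\ref{exchange}(a),
\[
|N_{G_1}(P)|+|N_{G_2}(P)|\geq w_{G'}(P)\geq 2n-l(|S|+2).
\]
Both sets on the left lie in $B$.
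Therefore $|B\setminus N_{G_i}(P)|\leq l(|S|+2)$ for each $i\in[2]$.
Interchanging $A$ and $B$, we also obtain $P'\subseteq B$ with $|P'|=l$ and $|A\setminus N_{G_i}(P')|\leq l(|S|+2)$ for each $i\in[2]$.
Thus
\[
P\cup P'\cup\bigl(B\setminus N_{G_i}(P)\bigr)\cup\bigl(A\setminus N_{G_i}(P')\bigr)
\]
is a dominating set of $G_i$ of the required size.
\end{proof}

Apply Lemma~\ref{robust} with $U=V(G)$, $r=t$ and $\nu=2n$.
Since $\tp(G)>t$, deleting $O(\log n)$ vertices from $G$ leaves a remote set of size $t+1$.
By Claim~\ref{near}, each $G_i$ has a dominating set of size $O(\log n)$.
By Lemma~\ref{connect}, for each $i\in[2]$ there is $F_i\subseteq C_i$ such that
\begin{equation}\label{fi}
|F_i|=O(\log n),\qquad N_{G_i}[F_i]=C_i\qquad\text{and}\qquad c(G_i[F_i])=p_i.
\end{equation}

\begin{claim}\label{sides}
For each $i\in[2]$, there are $S_i\subseteq V(G)$ with $|S_i|=O(\log n)$ and $I_i\subseteq U_i\setminus S_i$ with $|I_i|=t-p_i+1$ such that $I_i$ is remote in $G-S_i$.
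\end{claim}

\begin{proof}
Apply Lemma~\ref{robust} to $G-F_i$ with $U=U_i$, $r=t-p_i$ and $\nu=2n$.
Suppose that $U_i$ is covered by at most $t-p_i$ disjoint monochromatic connected sets of $G-F_i$.
Let $R$ be the set of vertices of $G$ that lie in none of them.
Then $F_i\subseteq R\subseteq C_i$, and so $c(G_i[R])\leq p_i$ by (\ref{fi}).
Hence $\tp(G)\leq t$, a contradiction.
Thus Lemma~\ref{robust}(b) holds for some sets $S$ and $I$, and we take $S_i=S\cup F_i$ and $I_i=I$.
\end{proof}

Put $I=I_1\cup I_2$ and $S=(S_1\cup S_2)\setminus I$.
By Lemma~\ref{konig}(c), the sets $I_1$ and $I_2$ are disjoint, and no monochromatic path of $G$ meets both of them.
So a monochromatic path of $G-S$ that joins two vertices of $I$ has both ends in the same set $I_i$ and avoids $I_{3-i}$.
Such a path lies in $G-S_i$, and hence it has length at least 5.
Therefore $I$ is remote in $G-S$.
However, $|S|=O(\log n)$, while (\ref{cover}) gives
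\[
|I|=2t+2-p_1-p_2\geq t+2.
\]
This contradicts Claim~\ref{near}, and Theorem~\ref{main} follows.
\qed

\section{Sharpness of Theorem \ref{main}}\label{sharp}

We now give the graphs promised in Remark~\ref{remsharp}.
An example for $t=3$ was first given in~\cite{Bispo}.
Put $k=\lceil t/3\rceil$ and $d=\lfloor h_t(n)\rfloor$, and let $n$ be so large that $d\geq 2k+2$.

We describe a 2-edge-colored bipartite graph $G$ by giving each vertex an ordered pair of symbols as its \textit{label}.
Vertices $x\in A$ and $y\in B$ are joined in color 1 if their first symbols agree, and otherwise they are joined in color 2 if their second symbols agree.
The $i$th symbol is then constant on each component of $G_i$.
Consequently, if labels $(s,s)$ occur for $t+1$ different symbols $s$, then $\tc(G)\geq t+1$.
Adding a vertex with a label already used in the same partite set keeps this property and does not decrease the minimum degree.
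So it suffices to find such a labeling with $\delta(G)\geq d$ and $|A|,|B|\leq n$.

The $j$th \textit{unit} uses three symbols $a_j,b_j,c_j$ of its own.
In $A$, it has one vertex labeled $(a_j,a_j)$, one labeled $(b_j,b_j)$ and $d$ labeled $(c_j,b_j)$.
In $B$, it has one vertex labeled $(c_j,c_j)$ and $d$ labeled $(a_j,b_j)$.
Thus it has $d+2$ vertices in $A$ and $d+1$ in $B$.
All its vertices have degree at least $d$, and those labeled $(a_j,b_j)$ have degree $d+2$.

\medskip\noindent
\textbf{Case 1:} $t=3k-1$.

Take $k$ units, and interchange $A$ and $B$ in $\lfloor k/2\rfloor$ of them.
Labels $(s,s)$ occur for $3k$ symbols, and $|A|,|B|\leq kd+\lceil 3k/2\rceil\leq n$.

\medskip
In the other two cases we use the new symbols $1,2,3,4$, and we start with $k-1$ units.
In the $j$th unit, we change the labels of two vertices from $(c_j,b_j)$ to $(1,c_j)$ and $(c_j,2)$.
Both stay adjacent to the vertex $(c_j,c_j)$, so all the other vertices of the unit still have degree at least $d$.

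\medskip\noindent
\textbf{Case 2:} $t=3k-2$.

Add to $A$ one vertex labeled $(1,1)$ and $d-2k+1$ vertices labeled $(2,2)$.
Add to $B$ a set of $d$ vertices labeled $(1,2)$.
These $d$ vertices are adjacent to all the new vertices of $A$ and to the $2(k-1)$ relabeled vertices, which are $d$ vertices in total.
Hence $\delta(G)\geq d$.
Labels $(s,s)$ occur for $3k-1$ symbols, and $|A|=kd\leq|B|=kd+k-1\leq n$.

\medskip\noindent
\textbf{Case 3:} $t=3k$.

Add vertices according to the following table.
\[
\begin{array}{c|ccccc}
\text{label in } A & (1,1) & (2,2) & (3,3) & (1,4) & (4,2)\\
\text{number} & 1 & 1 & \lceil d/2\rceil-k & \lceil d/2\rceil & \lfloor d/2\rfloor\\ \hline
\text{label in } B & (4,4) & (1,2) & (1,3) & (3,2) & \\
\text{number} & 1 & \lfloor d/2\rfloor & \lceil d/2\rceil & \lceil d/2\rceil &
\end{array}
\]
Every new or relabeled vertex of $A$ is adjacent to all vertices with two of the three labels $(1,2)$, $(1,3)$ and $(3,2)$, so it has degree at least $d$.
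The vertex $(4,4)$ has degree $d$.
In $A$, there are $\lceil d/2\rceil+k$ vertices with first symbol 1, there are $\lfloor d/2\rfloor+k$ with second symbol 2, and there are $\lceil d/2\rceil-k$ labeled $(3,3)$.
These three sets are disjoint.
Each vertex labeled $(1,2)$, $(1,3)$ or $(3,2)$ is adjacent to all vertices in two of them, so it also has degree at least $d$.
Labels $(s,s)$ occur for $3k+1$ symbols.
Finally, $|A|=|B|=kd+\lceil d/2\rceil+k$, and this is at most $n$ because $(2k+1)d\leq 2(n-k)$.

\end{document}
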